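\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\P}{\mathcal{P}}
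\newcommand{\bone}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title[Short proofs for packings in Banach spaces]{Short proofs of the packing theorems\\ for classical Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give simpler proofs of the two main theorems of De Bernardi, Russo, Sezgek, and Somaglia on the simultaneous packing and covering constant $\gamma(\X)$ and its lattice version $\gamma^*(\X)$. That a LUR point of the unit ball forces $\gamma(\X)>1$ is shown by testing a packing at two points. The lower bounds for Lebesgue spaces and super-reflexive spaces, and the existence of spaces with $\gamma(\X)=2$, follow from one observation: if a reflexive space of density $\kappa$ is covered by balls of radius $\rho$, then for every $R>\rho$ some ball of radius $R$ contains $\kappa$ of the centres. The theory of $\phi$-octahedral spaces, the Bishop--Phelps--Bollob\'as theorem, and Maharam's theorem are not needed.
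\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Following Rogers \cite{Rogers}, one can measure the quality of a packing by unit balls by the radius to which the balls must be enlarged before they cover the space. The infimum of these radii over all packings of a normed space $\X$ is the simultaneous packing and covering constant $\gamma(\X)$. If the centres are required to form a subgroup, one obtains the constant $\gamma^*(\X)$.

In infinite dimensions, Swanepoel \cite{Swanepoel} adapted a construction of Klee \cite{Klee} to show that $\gamma(\ell_p)=2/2^{1/p}$. De Bernardi, Russo, and Somaglia \cite{DRS} obtained the same value for $\gamma^*(\ell_p(\kappa))$ and proved that $\gamma^*(\X)\leq 2$ always holds; the separable case of this bound is in \cite{DOSZ}. In the other direction, $\gamma(\X)\geq 2/K(\X)$, where $K(\X)$ is the Kottman constant. Casini, Papini, and Zanco deduced this for reflexive spaces from Corson's covering theorem \cite{Corson}, and the general case follows from a theorem of Fonf and Zanco \cite{FZ}; see \cite[Section~2.3]{DRSS}. Swanepoel asked whether this inequality is always an equality. De Bernardi, Russo, Sezgek, and Somaglia \cite{DRSS} answered in the negative with the first of their two main theorems.

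\begin{mainth}[\cite{DRSS}]\label{mth: A}
If $\dim\X\geq2$ and $B_\X$ has a LUR point, then $\gamma(\X)>1$. Moreover, each infinite-dimensional normed space has an equivalent norm for which $\gamma>1$ and $K=2$.
\end{mainth}

Their second theorem computes or estimates the two constants for the classical spaces. The notation is explained in Section~\ref{sec: prelim}.

\begin{mainth}[\cite{DRSS}]\label{mth: B}
Let $\kappa$ be an infinite cardinal, $1\leq r\leq p<\infty$, and $\frac1p+\frac1q=1$. Let $\Y$ be a normed space with $\dens(\Y)<\kappa$.
\begin{enumerate}[label=\textup{(\Roman*)}, ref=\Roman*]
\item\label{B1} Separable octahedral normed spaces, and spaces $\C(\K)$ with $\K$ a zero-dimensional compact space, satisfy $\gamma^*=1$.
\item\label{B2} $\gamma(\ell_p(\kappa)\oplus_r\Y)=\gamma^*(\ell_p(\kappa)\oplus_r\Y)=2/2^{1/p}$.
\item\label{B3} For every measure $\mu$ with $\dens(L_p(\mu))=\kappa$,
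\[ \min\left\{\frac{2}{2^{1/p}},\frac{2}{2^{1/q}}\right\}\leq\gamma(L_p(\mu)\oplus_r\Y)\leq\gamma^*(L_p(\mu)\oplus_r\Y)\leq\frac{2}{2^{1/p}}. \]
\item\label{B4} Every super-reflexive space $\X$ of density $\kappa$ satisfies
\[ \frac{1}{1-\delta_\X(1)}\leq\frac{2}{K(\X;\kappa)}\leq\gamma(\X)\leq\gamma^*(\X)\leq\frac{2}{1+\varphi_\X(1)}. \]
\item\label{B5} The value $\gamma=2$ is attained by a reflexive Banach space and by an octahedral Banach space, both of density $\omega_\omega$.
\end{enumerate}
\end{mainth}

We have made explicit two assumptions that are tacit in the introduction of \cite{DRSS}: that $\dim\X\geq2$ in Theorem~\ref{mth: A}, and that $L_p(\mu)$ is infinite dimensional in \eqref{B3}. They cannot be omitted, since $\gamma(\R)=1$.

The purpose of this note is to prove both theorems in full by simpler arguments. The proof of Theorem~\ref{mth: A} in \cite{DRSS} locates three balls of the packing near the LUR point, by analysing the region that two enlarged balls leave uncovered, and then applies a three-ball lemma from \cite{DV, DSV}. In Section~\ref{sec: LUR} we look instead at two nearby points of the sphere. One neighbouring ball has to almost touch both of them, and their midpoint gives a contradiction. The argument also yields an explicit bound.

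The largest saving is in the lower bounds of Theorem~\ref{mth: B}. In \cite{DRSS}, modifying an argument from \cite{Swanepoel}, one starts from an almost deepest hole of the packing and moves in a direction that increases the distance to all nearby centres by a definite amount. To supply such directions, that paper introduces $\phi$-octahedral spaces, proves their stability under direct sums, and compares the moduli $\varphi_\X$ and $\delta_\X$. It reaches super-reflexive spaces by approximating with uniformly convex norms, which requires a continuity theorem for $\varphi_\X$ based on the Bishop--Phelps--Bollob\'as theorem. In Section~\ref{sec: lower} we only ask that the distances \emph{do not decrease}, which the Hahn--Banach theorem arranges in both directions along a line. This produces a bounded set each of whose points is the midpoint of two others at a fixed distance, and reflexive spaces contain no such set. The resulting Theorem~\ref{thm: lower} replaces all the steps just listed, and it extends \eqref{B4} to all reflexive spaces. Moving inside the kernels of supporting functionals is an old device; see \cite{LP} and, for coverings, \cite{DB}. It also appears in \cite[Section~6]{DRSS}.

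For the upper bounds (Section~\ref{sec: subgroup}) we keep the greedy construction of \cite{DRS, DRSS}. We express its outcome through Whitley's thickness \cite{Whitley}, so that each application in Section~\ref{sec: appl} comes down to finding one unit vector far from a small set. For $L_p(\mu)$, a halving argument takes the place of Maharam's theorem. The spaces in \eqref{B5}, the estimate of their Kottman constants, the lattice in $\C(\K)$, and the renorming in Theorem~\ref{mth: A} are essentially those of \cite{DRSS}. No result of \cite{DRSS} is used. Apart from standard textbook material, we rely only on \ref{R2} and \eqref{eq: K values} below.

\section{Preliminaries}\label{sec: prelim}
Normed spaces are real and need not be complete. We write $B_\X$ and $S_\X$ for the closed unit ball and the unit sphere, and $B(x,\rho)$ for closed balls. The letter $\kappa$ always denotes an infinite cardinal. As in \cite{DRSS}, $\dens(\X)$ is the least cardinality of a set whose span is dense, so it is finite when $\dim\X$ is. A set $\P\subseteq\X$ is \emph{$s$-separated} if its distinct points are at distance at least $s$, and \emph{$\rho$-dense} if the balls $B(d,\rho)$, $d\in\P$, cover $\X$.

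\subsection{Moduli and reflexivity}
For $t\in(0,2]$ and $x\in S_\X$, put
\begin{align*}
\delta_\X(t)&\coloneqq\inf\left\{1-\tfrac12\|u+v\|\colon u,v\in B_\X,\ \|u-v\|\geq t\right\},\\
\delta_\X(x,t)&\coloneqq\inf\left\{1-\tfrac12\|x+u\|\colon u\in B_\X,\ \|x-u\|\geq t\right\},\\
\varphi_\X(t)&\coloneqq\inf\left\{\|z+tv\|-1\colon z,v\in S_\X,\ f\in S_{\X^*},\ f(z)=1,\ f(v)=0\right\}.
\end{align*}
The last is the tangential modulus of convexity of \cite{DRSS}. The point $x$ is a \emph{LUR point} if $\delta_\X(x,t)>0$ for all $t$. The choice $u=(1-t)x$ shows that $\delta_\X(x,t)\leq t/2$. The space $\X$ is \emph{octahedral} if for each finite-dimensional subspace $\Z$ and each $\e>0$ some $x\in S_\X$ satisfies $\|z+\lambda x\|\geq(1-\e)(\|z\|+|\lambda|)$ for all $z\in\Z$ and $\lambda\in\R$.

A reflexive Banach space $\E$ has the following two properties.
\begin{enumerate}[label=(R\arabic*), ref=(R\arabic*)]
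\item\label{R1} Any family of fewer than $\dens(\E)$ functionals has a common zero in $S_\E$.
\item\label{R2} If $C\subseteq\E$ is non-empty and bounded and $\e>0$, then some $x\in C$ lies outside the closed convex hull of $\{y\in C\colon\|y-x\|\geq\e\}$.
\end{enumerate}
For \ref{R1}, a family without such a zero has $w^*$-dense, hence norm dense, span in $\E^*$, and $\dens(\E^*)\geq\dens(\E)$. Property \ref{R2} is the classical dentability of bounded sets in reflexive spaces \cite[Chapters III and V]{DU}; see also Remark~\ref{rmk: UC}.

\subsection{Kottman constants}
Let $K(\X;\kappa)$ be the supremum of those $s$ for which $B_\X$ has an $s$-separated subset of cardinality $\kappa$, and let $K(\X)\coloneqq K(\X;\omega)$. We use the classical values \cite[Section~16]{WW}: for $1<p<\infty$ and $\frac1p+\frac1q=1$,
\begin{equation}\label{eq: K values}
K(\ell_p(\kappa))=2^{1/p}\qquad\text{and}\qquad K(L_p(\mu))\leq\max\{2^{1/p},2^{1/q}\}.
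\end{equation}
The next fact is standard (compare \cite[Section~2.2]{DRSS}).

\begin{fact}\label{fact: sums}
Let $\X$ be infinite dimensional and $1\leq p<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}, ref=\roman*]
\item\label{i: max} If $\Y$ is infinite dimensional, then $K(\X\oplus_p\Y)\leq\max\{K(\X),K(\Y)\}$.
\item\label{i: small} If $\dens(\Y)<\kappa$, then $K(\X\oplus_p\Y;\kappa)\leq K(\X)$.
\end{enumerate}
\end{fact}

\begin{proof}
\eqref{i: max} Let $((x_n,y_n))_n$ be $s$-separated in the unit ball. By Ramsey's theorem we may assume that $\|x_n\|$, $\|y_n\|$, $\|x_m-x_n\|$, $\|y_m-y_n\|$ converge to $a,b,c,d$ as $m\neq n$ tend to infinity. Then $c\leq K(\X)a$, $d\leq K(\Y)b$, $a^p+b^p\leq1$, and $s^p\leq c^p+d^p$.

\eqref{i: small} Let $0<\e<s$ and cover $B_\Y$ by fewer than $\kappa$ sets of diameter at most $\e$. Among $\kappa$ many $s$-separated points of the unit ball, infinitely many have their second coordinates in the same set. Their first coordinates are $(s-\e)$-separated in $B_\X$.
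\end{proof}

\subsection{The packing constants}
The constant $\gamma(\X)$ is the infimum of those $\rho$ for which $\X$ contains a $2$-separated and $\rho$-dense set. The constant $\gamma^*(\X)$ is defined in the same way with subgroups in place of sets. Clearly $1\leq\gamma(\X)\leq\gamma^*(\X)$, and a maximal $2$-separated set shows that $\gamma(\X)\leq2$.

\section{LUR points}\label{sec: LUR}
We prove the first assertion of Theorem~\ref{mth: A} in quantitative form.

\begin{theorem}\label{thm: LUR}
Let $\dim\X\geq2$, let $x$ be a LUR point of $B_\X$, and let $0<\eta<\delta_\X(x,\frac12)$. Then
\[ \gamma(\X)\geq1+\tfrac12\,\delta_\X(x,\eta)>1. \]
\end{theorem}

\begin{proof}
Put $\e\coloneqq\delta_\X(x,\eta)$, so that $0<\e<\eta<\frac14$. First, for $d\in\X$,
\begin{equation}\label{eq: near 2x}
\|d\|\geq2\ \text{ and }\ \|d-x\|\leq1+2\eta\quad\Longrightarrow\quad\|d-2x\|<1.
\end{equation}
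Indeed, $u\coloneqq\frac{d-x}{1+2\eta}$ lies in $B_\X$ and $\|d-(x+u)\|\leq2\eta$. Hence $\|x+u\|\geq2-2\eta$, which forces $\|u-x\|<\frac12$ by the choice of $\eta$. Thus $\|d-2x\|<2\eta+\frac12<1$.

Suppose now that $\P$ is $2$-separated and $\rho$-dense, where $1\leq\rho<s<1+\e/2$. After a translation, $0\in\P$. As $S_\X$ is connected, there is $y\in S_\X$ with $\|y-x\|=\eta$. Choose $d,d'\in\P$ within distance $\rho$ of $sx$ and $sy$ respectively. They are non-zero because $s>\rho$, so they have norm at least $2$. Moreover,
\[ \|d-x\|,\ \|d'-y\|\leq\rho+s-1<1+\e. \]
Therefore \eqref{eq: near 2x} applies to both $d$ and $d'$. It gives $\|d-d'\|<2$, so $d=d'$. But then
\[ 2\leq\|d\|\leq\left\|d-\frac{x+y}2\right\|+\left\|\frac{x+y}2\right\|<(1+\e)+(1-\e)=2, \]
a contradiction.
\end{proof}

The second assertion uses a renorming that goes back to Kottman \cite{Kottman}.

\begin{corollary}
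Every infinite-dimensional normed space $\X$ is isomorphic to a space $\Y$ with $\gamma(\Y)>1$ and $K(\Y)=2$.
\end{corollary}

\begin{proof}
Let $\Z$ be a closed hyperplane of $\X$. Mazur's construction of a basic sequence and the Hahn--Banach theorem give vectors $e_n\in S_\Z$ with a bounded sequence of biorthogonal functionals $f_n\in\Z^*$. The equivalent norm
\[ |z|\coloneqq\max\Big\{\|z\|,\ \sup_{m\neq n}|f_m(z)-f_n(z)|\Big\} \]
satisfies $|e_n|=1$ and $|e_m-e_n|=2$ for $m\neq n$. So $\Y\coloneqq(\Z,|\cdot|)\oplus_2\R$ is isomorphic to $\X$ and $K(\Y)=2$. For $(z,t)\in B_\Y$ we have $\|(z,t)+(0,1)\|^2\leq2+2t$ and $\|(z,t)-(0,1)\|^2\leq2-2t$. Hence $(0,1)$ is a LUR point, and Theorem~\ref{thm: LUR} applies.
\end{proof}

\section{Discrete subgroups and upper bounds}\label{sec: subgroup}
\begin{definition}
For $\kappa\leq\dens(\X)$, let $T(\X;\kappa)$ be the infimum of those $\theta>0$ for which $S_\X$ can be covered by fewer than $\kappa$ balls of radius $\theta$ with centres in $S_\X$.
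\end{definition}

For $\kappa=\omega$ this is Whitley's thickness \cite{Whitley}. We have $1\leq T(\X;\kappa)\leq2$, the first inequality by Riesz's lemma. The following is a reformulation of \cite[Theorem~4.1]{DRSS} that also includes the bound $\gamma^*(\X)\leq2$ of \cite{DRS}. The construction is taken from these papers.

\begin{theorem}\label{thm: upper}
If $\dens(\X)=\kappa$, then $\gamma^*(\X)\leq2/T(\X;\kappa)$.
\end{theorem}

\begin{proof}
Write $T\coloneqq T(\X;\kappa)$ and fix $\e\in(0,\frac13)$. If $\Z\subseteq\X$ is spanned by fewer than $\kappa$ vectors, then $S_\Z$ has an $\frac\e2$-net of cardinality less than $\kappa$. The balls of radius $T-\frac\e2$ around its points do not cover $S_\X$. Since $S_\Z$ is symmetric, there is $x\in S_\X$ with
\begin{equation}\label{eq: far}
\|w+x\|\geq T-\e\qquad\text{for all }w\in S_\Z.
\end{equation}

Let $\{u_\alpha\}_{\alpha<\kappa}$ be dense in $\X$. We define vectors $g_\alpha$ recursively, writing $\D_\alpha$ for the group generated by $\{g_\beta\}_{\beta<\alpha}$. If $\dist(u_\alpha,\D_\alpha)\leq1$, let $g_\alpha\coloneqq0$. Otherwise let $g_\alpha\coloneqq u_\alpha+x_\alpha$, where $x_\alpha\in S_\X$ satisfies \eqref{eq: far} for $\Z_\alpha\coloneqq\spn(\D_\alpha\cup\{u_\alpha\})$. The group $\D$ generated by all the $g_\alpha$ is $(1+\e)$-dense.

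Up to sign, a non-zero element of $\D$ has the form $d+kg_\alpha=z+kx_\alpha$, where $g_\alpha\neq0$, $d\in\D_\alpha$, $k\geq1$ is an integer, and $z\coloneqq d+ku_\alpha\in\Z_\alpha$. Let $N$ be its norm and $t\coloneqq\|z\|$. Then $N\geq|t-k|$, and $t>1$ if $k=1$. We claim that $N\geq T-3\e$. If $t=0$, then $N=k\geq2$. Otherwise we apply \eqref{eq: far} to $w\coloneqq z/t$.
\begin{itemize}
\item If $k\geq2$, then $k(T-\e)\leq\|kw+kx_\alpha\|\leq N+|k-t|\leq2N$, so $N\geq T-\e$.
\item If $k=1$, then $t(T-\e)\leq\|z+tx_\alpha\|\leq N+t-1$. As $t,T\geq1$, this gives $N\geq T-t\e$, which suffices for $t\leq3$. For $t>3$ we have $N\geq t-1>2$.
\end{itemize}
So $\D$ is $(T-3\e)$-separated. Rescaling gives $\gamma^*(\X)\leq2(1+\e)/(T-3\e)$, and we let $\e\to0$.
\end{proof}

\subsection{Octahedral and \texorpdfstring{$\C(\K)$}{C(K)} spaces}
\begin{proof}[Proof of Theorem~\ref{mth: B}\eqref{B1}]
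Let $\X$ be octahedral and $F\subseteq S_\X$ be finite. The definition, applied to $\spn F$, gives $x\in S_\X$ with $\|z-x\|\geq2(1-\e)$ for all $z\in F$. So $T(\X;\omega)=2$, and $\gamma^*(\X)=1$ by Theorem~\ref{thm: upper} if $\X$ is separable.

In $\C(\K)$, the continuous functions with even integer values form a $2$-separated subgroup. If $\K$ is zero-dimensional, each $f\in\C(\K)$ is within $\e$ of a locally constant function, by the Stone--Weierstrass theorem. Rounding the values of that function to even integers shows that the subgroup is $(1+\e)$-dense for every $\e>0$.
\end{proof}

\section{Dentability and lower bounds}\label{sec: lower}
All the lower bounds on $\gamma$ in Theorem~\ref{mth: B} come from the next result. For $\kappa=\omega$ it also follows from Corson's theorem \cite{Corson}.

\begin{theorem}\label{thm: lower}
Suppose that the completion of $\X$ contains a reflexive Banach space $\E$ with $\dens(\E)\geq\kappa$. If $\P\subseteq\X$ is $\rho$-dense and $R>\rho$, then some ball of radius $R$ contains at least $\kappa$ points of $\P$. Consequently,
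\[ \gamma(\X)\geq\frac{2}{K(\X;\kappa)}. \]
\end{theorem}

\begin{proof}
Slightly increasing $\rho$ and decreasing $R$, we may assume that $\X$ is complete. Suppose that every ball of radius $R$ contains fewer than $\kappa$ points of $\P$. Put $\e\coloneqq R-\rho$ and
\[ \P(x)\coloneqq\P\cap B(x,\rho),\qquad C\coloneqq\{x\in\E\colon\P(x)\subseteq\P(0)\}. \]
Then $0\in C$. As no $\P(x)$ is empty, $C\subseteq B(0,2\rho)$.

Let $x\in C$. For each $d\in\P\cap B(x,R)$ choose $f_d\in S_{\X^*}$ with $f_d(x-d)=\|x-d\|$. By \ref{R1}, these functionals have a common zero $v\in\E$ with $\|v\|=\e$. If $d\in\P(x\pm v)$, then $d\in B(x,R)$, and hence
\[ \|x-d\|=f_d(x\pm v-d)\leq\|x\pm v-d\|\leq\rho. \]
Thus $\P(x\pm v)\subseteq\P(x)\subseteq\P(0)$, and both $x+v$ and $x-v$ belong to $C$. So every $x\in C$ is the midpoint of two points of $C$ at distance $\e$ from $x$. This contradicts \ref{R2}.

Finally, if $\P$ is also $2$-separated, rescaling the ball just found gives $K(\X;\kappa)\geq2/R$. Letting $R\to\rho$ yields $\rho\geq2/K(\X;\kappa)$.
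\end{proof}

\begin{remark}\label{rmk: UC}
For Theorem~\ref{mth: B} it is enough to consider super-reflexive $\E$. Such a space has an equivalent uniformly convex norm $|\cdot|$ \cite{Enflo}, and then \ref{R2} can be bypassed. Indeed, let $M\coloneqq\sup_{x\in C}|x|\in(0,\infty)$. By the midpoint property and uniform convexity, there is $c>0$ with $|x|\leq(1-c)M$ for all $x\in C$, which is absurd.
\end{remark}

\subsection{Spaces with \texorpdfstring{$\gamma(\X)=2$}{gamma(X)=2}}
We now prove Theorem~\ref{mth: B}\eqref{B5}.

\begin{theorem}\label{thm: two}
Let $1\leq p<\infty$, and let $p_k\in(1,\infty)$ tend to infinity. Then
\[ \X\coloneqq\Big(\bigoplus_{k=1}^\infty\ell_{p_k}(\omega_k)\Big)_{\ell_p} \]
has density $\omega_\omega$ and $\gamma(\X)=2$. It is reflexive if $p>1$ and octahedral if $p=1$.
\end{theorem}

\begin{proof}
The density and the reflexivity are clear. Let $p=1$, let $\Z\subseteq\X$ be finite dimensional, and let $\e>0$. By compactness of $S_\Z$, there is $k$ with $\|z(k)\|\leq\frac\e2\|z\|$ for all $z\in\Z$. A unit vector $x$ of the $k$-th summand then satisfies $\|z+\lambda x\|\geq(1-\e)\|z\|+|\lambda|$. So $\X$ is octahedral.

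Given $M>1$, choose $n$ with $p_k\geq M$ for all $k\geq n$. Consider $\omega_n$ many $s$-separated points of $B_\X$ and let $0<\e<s/2$. Since $\omega_n$ has uncountable cofinality, there is $N\geq n$ such that $\omega_n$ of these points have tail beyond the $N$-th coordinate of norm at most $\e$. Deleting the tails leaves $\omega_n$ many $(s-2\e)$-separated points in the unit ball of $\W\oplus_p\Y$. Here $\W$ is the sum of the summands with $n\leq k\leq N$, and $\Y$ is the sum of those with $k<n$. As $\dens(\Y)<\omega_n$, Fact~\ref{fact: sums} and \eqref{eq: K values} give $s-2\e\leq K(\W)\leq2^{1/M}$. Hence $K(\X;\omega_n)\leq2^{1/M}$.

Theorem~\ref{thm: lower} with $\E=\ell_{p_n}(\omega_n)$ now gives $\gamma(\X)\geq2/2^{1/M}$, and $M$ is arbitrary.
\end{proof}

\section{Applications to reflexive and Lebesgue spaces}\label{sec: appl}
Super-reflexive Banach spaces are reflexive, so the next theorem contains Theorem~\ref{mth: B}\eqref{B4}. Its first inequality is due to Maluta and Papini \cite[Theorem~2.6]{MP}; we include a proof.

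\begin{theorem}\label{thm: reflexive}
If $\dens(\X)=\kappa$ and the completion of $\X$ is reflexive, then
\[ \frac{1}{1-\delta_\X(1)}\leq\frac{2}{K(\X;\kappa)}\leq\gamma(\X)\leq\gamma^*(\X)\leq\frac{2}{1+\varphi_\X(1)}. \]
\end{theorem}

\begin{proof}
Let $x,y,z\in B_\X$ be $s$-separated. After scaling up and relabelling, we may assume that $\|x\|=1$. We find $u,v\in B_\X$ with $\|u+v\|\geq1$ and $\|u-v\|\geq s$. If two of the three points have a sum of norm at least $1$, take these two. Otherwise take $u=x+y$ and $v=x+z$, for which $\|u+v\|\geq2-\|y+z\|>1$. The definition of $\delta_\X(1)$, applied to $u$ and $-v$, gives $s\leq2(1-\delta_\X(1))$. This proves the first inequality. The second is Theorem~\ref{thm: lower}.

For the last one, by Theorem~\ref{thm: upper} it suffices to show that $T(\X;\kappa)\geq1+\varphi_\X(1)$. Let $F\subseteq S_\X$ with $|F|<\kappa$, and for $z\in F$ choose $f_z\in S_{\X^*}$ with $f_z(z)=1$. By \ref{R1}, the $f_z$ have a common zero $v$ of norm one in the completion of $\X$. Take $v_n\in S_\X$ with $v_n\to v$. For fixed $z\in F$, the vectors $v_n-f_z(v_n)z$ lie in $\X\cap\ker f_z$ and tend to $v$. Normalising them and passing to the limit, we get $\|z-v\|\geq1+\varphi_\X(1)$. Hence $\dist(v_n,F)\geq1+\varphi_\X(1)-\|v_n-v\|$ for all $n$, as required.
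\end{proof}

\subsection{Lebesgue spaces}
The thickness of $L_p$ spaces and of $\ell_p$-sums is studied in \cite{CPS}. To treat all cardinals we use the following lemma. The halving step in its proof is the usual one from the theory of relatively non-atomic measure algebras.

\begin{lemma}\label{lem: small set}
Let $1\leq p<\infty$, $\dens(L_p(\mu))=\kappa$, and $\e>0$. If $F\subseteq B_{L_p(\mu)}$ and $|F|<\kappa$, there is a set $A$ with $0<\mu(A)<\infty$ such that $\|f\bone_A\|\leq\e$ for all $f\in F$.
\end{lemma}

\begin{proof}
All sets are measurable and are taken modulo null sets. If $F$ is finite, take a sequence of disjoint sets $A_n$ of finite positive measure and note that $\|f\bone_{A_n}\|\to0$ for each $f\in F$.

Let $\lambda\coloneqq|F|$ be infinite. Call a set $S$ of finite positive measure \emph{small} if $\dens(L_p(S))\leq\lambda$, and let $\mathcal S$ be a maximal disjoint family of small sets. A function in $L_p(\mu)$ vanishes on all but countably many members of $\mathcal S$. So if $|\mathcal S|>\lambda$, some member of $\mathcal S$ can serve as $A$.

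If $|\mathcal S|\leq\lambda$, then the spaces $L_p(S)$, $S\in\mathcal S$, do not span a dense subspace. Hence $g-\sum_{S\in\mathcal S}g\bone_S\neq0$ for some $g\in L_p(\mu)$, and so some set $A_0$ of finite positive measure is disjoint from all $S\in\mathcal S$. By maximality, $A_0$ has no small subset. We show that every non-null $B\subseteq A_0$ has a non-null subset $B'$ with
\[ \int_{B'}|f|^p\,d\mu\leq\frac12\int_B|f|^p\,d\mu\qquad\text{for all }f\in F. \]
Finitely many applications of this, starting from $A_0$, produce $A$.

Let $\Sigma_0$ be the $\sigma$-algebra on $B$ generated by the functions in $F$. Then $L_p(B,\Sigma_0)$ has density at most $\lambda$, while $B$ is not small, so some $C\subseteq B$ is not in $\Sigma_0$. Let $h\coloneqq\mathbb E(\bone_C\mid\Sigma_0)$. Since $h=\bone_C$ on the set where $h\in\{0,1\}$, the set $\{0<h<1\}$ is non-null. Replacing $C$ by $B\setminus C$ if necessary, we may assume that $D\coloneqq\{0<h\leq\frac12\}$ is non-null. Then $B'\coloneqq C\cap D$ works, because $\mu(B')=\int_Dh\,d\mu>0$ and $\int_{B'}|f|^p\,d\mu=\int_Dh|f|^p\,d\mu$.
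\end{proof}

\begin{proof}[Proof of Theorem~\ref{mth: B}\eqref{B2} and \eqref{B3}]
Let $\X\coloneqq L_p(\mu)\oplus_r\Y$, which has density $\kappa$. Item \eqref{B2} corresponds to the counting measure on $\kappa$. If $p=1$, the lower bounds only say that $\gamma(\X)\geq1$. If $p>1$, Theorem~\ref{thm: lower} with $\E=L_p(\mu)$ and Fact~\ref{fact: sums}\eqref{i: small} give $\gamma(\X)\geq2/K(L_p(\mu))$, and both lower bounds follow from \eqref{eq: K values}.

For the upper bounds, by Theorem~\ref{thm: upper} it suffices to show that $T(\X;\kappa)\geq2^{1/p}$. Let $F\subseteq S_\X$ with $|F|<\kappa$, and let $\e\in(0,1)$. Apply Lemma~\ref{lem: small set} to the first coordinates of the points of $F$, and put $g\coloneqq\mu(A)^{-1/p}\bone_A$. For $(f,y)\in F$ write $f'\coloneqq f-f\bone_A$, $a\coloneqq\|f'\|$, and $b\coloneqq\|y\|$. Then $(a^r+b^r)^{1/r}\geq1-\e$, and $f'$ and $g$ have disjoint supports. The triangle inequality in $\ell_{p/r}^2$ for the vectors $(a^r,1)$ and $(b^r,0)$ gives
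\[ \|(f'-g,y)\|^r=(a^p+1)^{r/p}+b^r\geq\big((a^r+b^r)^{p/r}+1\big)^{r/p}\geq\big((1-\e)^p+1\big)^{r/p}. \]
So the unit vector $(g,0)$ is at distance at least $((1-\e)^p+1)^{1/p}-\e$ from $F$. This quantity tends to $2^{1/p}$ as $\e\to0$.
\end{proof}

\section{Open problems}
Our arguments do not settle the following two questions from \cite[Section~7]{DRSS}.

\begin{problem}
Does some separable space satisfy $\gamma(\X)=2$?
\end{problem}

Such a space would have $T(\X;\omega)=1$, by Theorem~\ref{thm: upper}.

\begin{problem}
Determine $\gamma(L_p[0,1])$ and $\gamma^*(L_p[0,1])$ for $2<p<\infty$.
\end{problem}

In this range the two bounds of Theorem~\ref{mth: B}\eqref{B3} differ.

\end{document}
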